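\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\textup{GL}}
\newcommand{\diag}{\textup{diag}}

\begin{document}

\title[Periodicity and duality of Jordan partitions]{Periodicity and duality of Jordan partitions,\\ via a matrix of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_r$ be the unipotent Jordan block of size $r$ over a field of
characteristic $p>0$, and for $r\leq s$ let $\lambda_1\geq\cdots\geq\lambda_r$
be the sizes of the Jordan blocks of $J_r\otimes J_s$. Glasby, Praeger and Xia
proved that if $r\leq p^m$, then the vector $(\lambda_1-s,\dots,\lambda_r-s)$
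depends only on the residue of $s$ modulo $p^m$, and is negated and reversed
when that residue is negated. We give a short proof. The integers $\lambda_i-s$
are the exponents in the Smith form of $U^s$, where $U=I-t^{-1}(J_r-I)$, and
both assertions follow from $U^{p^m}=I$. The same matrix yields brief proofs of
the accompanying theorems of these authors.
\end{abstract}

\maketitle
\centerline{AMS Subject Classification (2020): 15A69, 15A21, 13C05}

\section{Introduction}\label{S:Intro}

Fix a field $F$ of characteristic $p>0$. Write $N_r$ for the $r\times r$ matrix
with ones on the superdiagonal and zeros elsewhere, and put $J_r=I+N_r$.
When $1\leq r\leq s$, the unipotent matrix $J_r\otimes J_s$ has exactly $r$
Jordan blocks, as we recover in Lemma~\ref{L:Roth}. Their sizes
$\lambda_1\geq\cdots\geq\lambda_r$ form the \emph{Jordan partition}
$\lambda(r,s,p)$ of $rs$. These partitions describe the tensor products of the
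indecomposable modules of a cyclic $p$-group over $F$, and so they give the
multiplication in its Green ring.

\begin{definition}\label{D:}
Let $1\leq r\leq s$. We take the following terms from~\textup{\cite{GPX}}.
\begin{itemize}
\item[\textup{(a)}] The \textbf{deviation vector}
  $\eps(r,s,p)=(\eps_1,\dots,\eps_r)$ has entries $\eps_i=\lambda_i-s$.
\item[\textup{(b)}] Its \textbf{negative reverse} is $(-\eps_r,\dots,-\eps_1)$.
\item[\textup{(c)}] The partition $\lambda(r,s,p)$ is \textbf{uniform} if
  $\eps_i=0$ for all $i$, and \textbf{standard} if $\eps_i=r+1-2i$ for all $i$.
\item[\textup{(d)}] The \textbf{$n$-multiple} of a partition is obtained by
  replacing each part $\lambda_i$ with $n$ parts equal to $n\lambda_i$.
\end{itemize}
\end{definition}

The study of $\lambda(r,s,p)$ in prime characteristic goes back to
Green~\cite{G} and Srinivasan~\cite{S}. It can be computed by a recursion on
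base-$p$ digits~\cite{Re}, or from the vanishing modulo $p$ of certain binomial
determinants~\cite{II}. Our purpose is to give a simpler proof of the main
theorem of Glasby, Praeger and Xia~\cite[Theorem~4]{GPX}.

\begin{theorem}\label{T:DP}
Let $1\leq r\leq p^m$, and let $s,s'\geq r$.
\begin{itemize}
\item[\textup{(a)}] \textup{[Periodicity]} The vectors $\eps(r,s,p)$ and
  $\eps(r,s',p)$ are equal whenever $p^m$ divides $s-s'$.
\item[\textup{(b)}] \textup{[Duality]} They are negative reverses of each other
  whenever $p^m$ divides $s+s'$.
\end{itemize}
\end{theorem}

Green~\cite[(2.5a)]{G} had obtained duality when $s+s'$ is a power of $p$.
The proof of the general case in~\cite{GPX} first replaces the tensor product by
a Kronecker sum and counts the Jordan blocks. It then shows that the module
for $(r,s+s')$ is free over $F[t]/(t^{s+s'})$, and exhibits the modules for
$(r,s')$ and $(r,s)$ as a submodule and its quotient. A lemma that aligns a basis
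of a free module with a submodule~\cite[Lemma~11]{GPX} gives duality, and two
applications of duality give periodicity. The later papers~\cite{B,GPX2} quote
the theorem and build on it.

The proof below needs only the Smith normal form over $F[t]$. It starts from a
classical fact, which Ralley~\cite{Ra} states and attributes to Roth~\cite{Ro}:
the block sizes of $J_r\otimes J_s$ can be read from the elementary divisors of
$(tI-N_r)^s$. Ralley used this as a route to the formulas of Green and
Srinivasan. We prove it in a few lines as Lemma~\ref{L:Roth}. The step that
appears to be new is to divide by $t^s$. This turns the partition into the
deviation vector, and it turns $(tI-N_r)^s$ into the $s$th power of the single
matrix
\[
  U=I-t^{-1}N_r,
\]
whose order divides $p^m$. Periodicity is then the equation $U^{s'}=U^s$, and
duality is the equation $U^{s'}=(U^s)^{-1}$.

The other results announced in the introduction of~\cite{GPX} also have short
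proofs from this point of view. None of them is needed for Theorem~\ref{T:DP}.
The next three statements are Proposition~3, Theorem~5 and Theorem~2
of~\cite{GPX}, respectively.

\begin{proposition}\label{P:unif}
Let $1\leq r\leq s$, and let $q$ be the least power of $p$ with $q\geq r$.
Then $\lambda(r,s,p)$ is uniform precisely when $q$ divides $s$.
\end{proposition}

\begin{theorem}\label{T:mult}
Let $1\leq r\leq s$, and let $n$ be a power of $p$. Then the $n$-multiple of
$\lambda(r,s,p)$ is $\lambda(nr,ns,p)$.
\end{theorem}

\begin{theorem}\label{T:std}
Let $1\leq r\leq s$. If $p$ divides none of the integers $s+j$ with
$|j|\leq r-2$, then $\lambda(r,s,p)$ is standard.
\end{theorem}

The last two statements, Theorems~6 and~7 of~\cite{GPX}, concern all primes at
once.

\begin{theorem}\label{T:nr}
For each $r\geq1$, the set $\{\eps(r,s,p)\mid s\geq r,\ p\textup{ prime}\}$ has
at most $2^{r-1}$ elements.
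\end{theorem}

\begin{theorem}\label{T:finite}
For each $r\geq1$, one can compute a finite table from which $\eps(r,s,p)$ can be
read off for every $s\geq r$ and every prime $p$.
\end{theorem}

Section~\ref{S:Basic} recalls the Smith normal form and proves Roth's lemma.
Section~\ref{S:PD} proves Theorem~\ref{T:DP}, followed by
Proposition~\ref{P:unif} and Theorem~\ref{T:mult}. We prove Theorem~\ref{T:std}
in Section~\ref{S:std}, and Theorems~\ref{T:nr} and~\ref{T:finite} in
Section~\ref{S:which}. These last two sections use neither the determinant
formula nor the recurrence from~\cite{II} on which the original proofs rest.

\section{Notation and basic results}\label{S:Basic}

Matrices act on row vectors. The only result we quote without proof is the
Smith normal form, see~\cite[\S3.7]{J}:
\begin{quote}
If $M$ is an $r\times r$ matrix over $F[t]$ with $\det M\neq0$, then there is a
unique sequence of monic polynomials $d_1,\dots,d_r$, with $d_{i+1}\mid d_i$,
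such that $M=P\,\diag(d_1,\dots,d_r)\,Q$ for some $P,Q\in\GL(r,F[t])$.
\end{quote}
The cokernel $F[t]^r/F[t]^rM$ is then isomorphic to $\bigoplus_i F[t]/(d_i)$.

Let $e_1\geq\cdots\geq e_r$ be integers. We say that a matrix $M$ over
$F[t,t^{-1}]$ has \emph{type} $(e_1,\dots,e_r)$ if
\[
  M=P\,\diag(t^{e_1},\dots,t^{e_r})\,Q\qquad
  \textup{for some $P,Q\in\GL(r,F[t])$.}
\]
(This is a case of the Smith--McMillan form.) A matrix has at most one type:
multiply it by a large power of $t$ and use the uniqueness above.

We prove Roth's lemma~\cite{Ro,Ra} using the polynomial model of the tensor
product, as found in~\cite{II,GPX}.

\begin{lemma}\label{L:Roth}
For $r,s\geq1$, the matrix $(tI-N_r)^s$ has a type $(\lambda_1,\dots,\lambda_r)$
whose nonzero entries are the sizes of the Jordan blocks of $J_r\otimes J_s$.
If $r\leq s$, then no entry is zero.
\end{lemma}

\begin{proof}
Put $B=F[x]/(x^r)$ and $A=B[y]/(y^s)$. Relative to the basis of monomials
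$x^iy^j$, multiplication by $t:=(1+x)(1+y)-1$ on $A$ has matrix
$J_r\otimes J_s-I$. Now $t-x=(1+x)y$, and $1+x$ is a unit of $B$. Hence $B[y]$ is
also the polynomial ring over $B$ in the variable $t$, and
\[
  A=B[t]/\bigl((t-x)^s\bigr).
\]
The $F[t]$-module $B[t]$ is free with basis $1,x,\dots,x^{r-1}$, and
multiplication by $t-x$ has matrix $tI-N_r$. Thus $A$ is the cokernel of
$(tI-N_r)^s$. This matrix has determinant $t^{rs}$, so its Smith form is
$\diag(t^{\lambda_1},\dots,t^{\lambda_r})$ for some
$\lambda_1\geq\cdots\geq\lambda_r\geq0$. Therefore
$A\cong\bigoplus_iF[t]/(t^{\lambda_i})$, which is the first claim. If $r\leq s$,
then $(tI-N_r)^s$ vanishes at $t=0$. So does its Smith form, and hence every
$\lambda_i$ is positive.
\end{proof}

\section{Periodicity and duality}\label{S:PD}

From now on $U=I-t^{-1}N_r$. Since $U^s=t^{-s}(tI-N_r)^s$, Lemma~\ref{L:Roth}
says that
\begin{equation}\label{E:type}
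  U^s\textup{ has type }\eps(r,s,p)\qquad\textup{for all $s\geq r$.}
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{T:DP}}]
As $F$ has characteristic $p$ and $r\leq p^m$, we have
\[
  U^{p^m}=I-t^{-p^m}N_r^{p^m}=I.
\]

(a) Here $U^{s'}=U^s$, so $\eps(r,s',p)=\eps(r,s,p)$ by~\eqref{E:type}.

(b) By~\eqref{E:type} we may write
$U^s=P\,\diag(t^{\eps_1},\dots,t^{\eps_r})\,Q$ with $P,Q\in\GL(r,F[t])$. Then
\[
  U^{s'}=(U^s)^{-1}=Q^{-1}\,\diag(t^{-\eps_1},\dots,t^{-\eps_r})\,P^{-1}.
\]
Reversing the diagonal entries by a permutation matrix shows that $U^{s'}$ has
type $(-\eps_r,\dots,-\eps_1)$. By~\eqref{E:type}, this vector is
$\eps(r,s',p)$.
\end{proof}

The main theorem is now proved. As an illustration, when $r=2$ the matrix
$U^s=\left(\begin{smallmatrix}1&-s/t\\0&1\end{smallmatrix}\right)$ has type
$(0,0)$ if $p\mid s$, and type $(1,-1)$ otherwise.

\begin{proof}[Proof of Proposition~\textup{\ref{P:unif}}]
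The formula $U^{p^k}=I-t^{-p^k}N_r^{p^k}$ shows that $U$ has order exactly $q$.
If $q\mid s$, then $U^s=I$ has type $(0,\dots,0)$. Conversely, if $U^s$ has type
$(0,\dots,0)$, then its entries lie in $F[t]$. The entries of $U^s-I$ also lie in
$t^{-1}F[t^{-1}]$, so $U^s=I$ and $q\mid s$.
\end{proof}

In particular, $q$ is the least period of $s\mapsto\eps(r,s,p)$;
compare~\cite[Theorem~2]{B}.

\begin{proof}[Proof of Theorem~\textup{\ref{T:mult}}]
Grouping the basis vectors by the residues of their indices modulo $n$ shows
that $N_{nr}^n$ is similar over $F$ to a direct sum of $n$ copies of $N_r$. Hence
\[
  (tI-N_{nr})^{ns}=(t^nI-N_{nr}^n)^s
\]
is similar over $F$ to a direct sum of $n$ copies of $(t^nI-N_r)^s$. The
substitution $t\mapsto t^n$ maps $\GL(r,F[t])$ into itself, so by
Lemma~\ref{L:Roth} each copy has type $(n\lambda_1,\dots,n\lambda_r)$. The type of
the direct sum is therefore the $n$-multiple of $\lambda(r,s,p)$. It is also
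$\lambda(nr,ns,p)$, again by Lemma~\ref{L:Roth}.
\end{proof}

\section{The standard partition}\label{S:std}

We now diagonalize $U^s$ explicitly. Let $r\leq s$, and represent the elements of
$B=F[x]/(x^r)$ by polynomials of degree less than $r$. For $0\leq i<r$, choose a
monic $f_i\in B$ of degree $i$ for which
\[
  h_i:=(1-x)^sf_i\in B
\]
has the least possible degree, and call this degree $w(i)$. Note that $h_i\neq0$
because $1-x$ is a unit of $B$.

\begin{lemma}\label{L:w}
With this notation, the following hold.
\begin{itemize}
\item[\textup{(a)}] The map $w$ is a permutation of $\{0,\dots,r-1\}$, and
  $w(i+1)\leq w(i)+1$ for $0\leq i<r-1$.
\item[\textup{(b)}] The entries of $\eps(r,s,p)$ are $\eps_{r-i}=i-w(i)$ for
  $0\leq i<r$.
\item[\textup{(c)}] If $i+w(i)\leq r-2$, then $p$ divides $s+i-w(i)$.
\end{itemize}
\end{lemma}

By part~(b), the map $k\mapsto w(r-k)+1$ is the permutation of $\{1,\dots,r\}$
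introduced by Norman~\cite{N} and studied in~\cite{GPX2}. The proof of
part~(c) adapts the Wronskian argument behind Mason's theorem, which
Monsky~\cite{M} applied to syzygies between powers of $x$, $y$ and $x+y$.

\begin{proof}
(a) Suppose that $w(i)=w(j)$ with $i<j$. For a suitable $c\in F$, replacing $f_j$
by $f_j-cf_i$ lowers the degree of $h_j$, contrary to the choice of $f_j$.
Hence $w$ is a permutation. For $i<r-1$, the element $xf_i$ is monic of degree
$i+1$, and $(1-x)^sxf_i=xh_i$ has degree at most $w(i)+1$. This gives the
inequality.

(b) The matrix $U^s$ represents multiplication by $(1-x/t)^s$ on $B[t,t^{-1}]$,
relative to $1,x,\dots,x^{r-1}$. Put
\[
  \tilde f_i=t^if_i(x/t)\qquad\textup{and}\qquad
  \tilde h_i=t^{w(i)}h_i(x/t).
\]
Each of these two families lies in $B[t]$ and has one member of each degree
$0,\dots,r-1$ in $x$, with leading coefficient in $F^\times$. Hence each is an
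$F[t]$-basis of $B[t]$. Substituting $x/t$ for $x$ in the definition of $h_i$
gives
\[
  (1-x/t)^s\tilde f_i=t^{i-w(i)}\tilde h_i.
\]
Thus the type of $U^s$ consists of the integers $i-w(i)$. They are nondecreasing
in $i$ by part~(a), so the claim follows from~\eqref{E:type}.

(c) Regard $f=f_i$ and $h=h_i$ as elements of $F[x]$, so that
$h=(1-x)^sf+x^rg$ for some $g\in F[x]$. With primes denoting derivatives, put
\[
  W=(1-x)(h'f-hf')+sfh.
\]
This expression is linear in $h$. It is zero when $h$ is replaced by
$(1-x)^sf$, and it is divisible by $x^{r-1}$ when $h$ is replaced by $x^rg$.
Hence $x^{r-1}$ divides $W$. But $\deg W\leq i+w(i)\leq r-2$, and so $W=0$. The
coefficient of $x^{i+w(i)}$ in $W$ is $s+i-w(i)$ times the leading coefficient
of $h$. Therefore $s+i-w(i)=0$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:std}}]
If $i+w(i)\leq r-2$ for some $i$, then $|i-w(i)|\leq r-2$, and
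Lemma~\ref{L:w}(c) contradicts the hypothesis. Hence $i+w(i)\geq r-1$ for all
$i$. As $w$ is a permutation, these $r$ integers have average $r-1$, so they all
equal $r-1$. Lemma~\ref{L:w}(b) now gives $\eps_{r-i}=2i-r+1$, that is,
$\eps_k=r+1-2k$ for $1\leq k\leq r$.
\end{proof}

\section{Which deviation vectors occur?}\label{S:which}

In this section $r$ is fixed, while $s\geq r$ and the prime $p$ both vary.

\begin{proof}[Proof of Theorem~\textup{\ref{T:nr}}]
Let $c_r$ be the number of orderings of $0,\dots,r-1$ in which no term exceeds its
predecessor by more than $1$. By Lemma~\ref{L:w}(a) and~(b), there are at most
$c_r$ deviation vectors. In such an ordering with $r\geq2$, the term $r-1$
either comes first or directly follows $r-2$. Deleting it leaves an ordering of
$0,\dots,r-2$ of the same kind. Thus $c_r\leq2c_{r-1}$, and $c_1=1$ gives
$c_r\leq2^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:finite}}]
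We separate the small primes from the large ones.

\textsc{Case $p<2r-3$.} There are finitely many such primes. For each of them,
Theorem~\ref{T:DP}(a) shows that it suffices to tabulate $\eps(r,s,p)$ for
$r\leq s<r+q$, where $q$ is the least power of $p$ with $q\geq r$.

\textsc{Case $p\geq2r-3$.} Here $r\leq\max\{2,2r-3\}\leq p$, so $U^p=I$. Let $a$
be the distance from $s$ to the nearest multiple of $p$. If $a\geq r-1$, then
$\lambda(r,s,p)$ is standard by Theorem~\ref{T:std}. Suppose that $a\leq r-2$.
We claim that $U^a$ has type
\begin{equation}\label{E:large}
  (\underbrace{r-1,\,r-3,\,\dots,\,r-2a+1}_{a},\ \underbrace{-a,\dots,-a}_{r-a}).
\end{equation}
This is clear for $a=0$, so let $a\geq1$. For $|j|\leq a-2$ we have
$0<r+j\leq2r-4<p$, and hence $\lambda(a,r,p)$ is standard by
Theorem~\ref{T:std}. Since $J_r\otimes J_a$ is similar to $J_a\otimes J_r$,
Lemma~\ref{L:Roth} shows that the type of $(tI-N_r)^a$ consists of the integers
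$r+a+1-2i$ for $1\leq i\leq a$, followed by $r-a$ zeros. Dividing by $t^a$ proves
the claim.

If $s\equiv a\pmod p$, then $U^s=U^a$, so $\eps(r,s,p)$ is the
vector~\eqref{E:large}. If $s\equiv-a\pmod p$, then $U^s=(U^a)^{-1}$, so
$\eps(r,s,p)$ is its negative reverse. These vectors do not depend on $p$.
Thus the standard vector and the vectors~\eqref{E:large} for $0\leq a\leq r-2$
complete the table.
\end{proof}

\end{document}
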